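\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{algo}{Algorithm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Reg}{\mathrm{Regret}}
\newcommand{\Err}{\mathrm{Err}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\tO}{\widetilde{O}}

\title{A Short Proof of No-Regret Autobidding in First-price Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Deng, Li, Tang and Zhang showed that an ROI-constrained value maximizer in
repeated first-price auctions can compete with the best randomized strategy in
hindsight. Their regret and ROI violation are $\tO(\sqrt T)$ with full feedback
and $\tO(T^{3/4})$ with bandit feedback. We derive both theorems, for the same
algorithms and with no added assumption, from one elementary proposition. The
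proposition also shows that neither randomized bids nor restarts are needed,
and it improves the bandit rate to $\tO(T^{2/3})$.
\end{abstract}

\section{Introduction}

An \emph{autobidder} represents an advertiser in a long sequence of ad auctions.
Its usual task is to collect as much value as possible while paying, in total,
no more than the value it collects. This is the return-on-investment (ROI)
constraint. The autobidder sees neither future values nor the current competing
bid, and it is judged by its regret and by how much it violates the constraint.

For truthful auctions, Feng, Padmanabhan and Wang~\cite{FPW} bounded both
quantities by $\tO(\sqrt T)$ over $T$ rounds. For first-price auctions, Aggarwal,
Fikioris and Zhao~\cite{AFZ} competed with Lipschitz bidding functions. Deng, Li,
Tang and Zhang~\cite{DLTZ} then competed with all randomized strategies in
hindsight. Their full-feedback theorem rests on a structure theorem for such
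strategies, a mirror descent analysis for a known competing bid distribution, and
a perturbation analysis for an estimated one. These take ten lemmas, and their
bandit theorem takes six more. \emph{How much of this is needed?}

\paragraph{Our results.}
Proposition~\ref{prop:main} and a standard concentration inequality suffice in
both feedback models.
\begin{itemize}
\item \emph{Full feedback.} We prove the main theorem of~\cite{DLTZ}: their
algorithm has regret and violation $O(\sqrt T\log T)$. A deterministic version
without restarts achieves $O(\sqrt{T\log T})$ (Theorem~\ref{thm:full}).
\item \emph{Bandit feedback.} We prove the $\tO(T^{3/4})$ bounds for their
algorithm. With upper confidence bounds in place of an exploration phase, we get
$\tO(T^{2/3})$ (Theorem~\ref{thm:bandit}).
\end{itemize}
Deng et al.\ left open the gap between $T^{3/4}$ and the $\Omega(T^{2/3})$ lower
bound of~\cite{AFZ}. Our last bound reaches the smaller exponent.\footnote{The
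instance in~\cite{AFZ} has a budget constraint rather than an ROI constraint. We
prove no lower bound here.}

\paragraph{Technique overview.}
The proof in~\cite{DLTZ} compares an algorithm with the optimal strategy for the
estimated distribution, and then compares that strategy with the true optimum by
means of concave envelopes. We never examine an optimal strategy. Weak duality
bounds the true per-round optimum by the expected maximum of a one-round
Lagrangian, for every multiplier at once. Randomizing the bid cannot raise this
maximum, and overestimating the winning probabilities cannot lower it. So each
round can be compared directly with the true benchmark. This removes the
structure theorem and the comparison of optima. It also lets the estimate change
in every round, which is why restarts are unnecessary and the bandit rate
improves.

It remains to control the multiplier. In~\cite{FPW,DLTZ} this takes a Bregman
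divergence computation with a case analysis for the regret, and a separate
last-crossing argument for the violation. We apply $e^x\le 1+x+x^2$ once and read
both bounds from the resulting inequality~\eqref{eq:drift}.

\subsection{Related Work}

The ingredients of the algorithms are not ours. Bidding against a multiplier,
analyzed by weak duality, follows Balseiro, Lu and Mirrokni~\cite{BLM}. The
exponential update, the observation $\lambda_tg_t\ge-1$, and the plan of
telescoping $\sum_t\lambda_tg_t$ are due to Feng et al.~\cite{FPW}. The optimistic
CDF and the upward shift of bids are taken from~\cite{DLTZ}. Reading regret and
violation from one inequality for an exponential potential is an idea from
constrained online convex optimization; see Sinha and Vaze~\cite{SV}. The improved
bandit algorithm uses upper confidence bounds~\cite{ACF} on a grid of
bids~\cite{KL}, shared across values as in cross-learning~\cite{BGMMS}. Our
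contribution is the direct analysis and its consequences.

Optimism has been combined with dual variables in general constrained bandits, for
example by Liu et al.~\cite{LLSY}. Guo, Zu and Liu~\cite{GZL} and Sarkar and
Sinha~\cite{SS} give general frameworks for constrained contextual bandits, the
former with $\tO(\sqrt T)$ bounds without Slater's condition. In autobidding,
Vijayan et al.~\cite{VFP} solve an optimistic program over finitely many bids when
values are unobserved. Hu et al.~\cite{HWY} obtain $\tO(\sqrt T)$ and
$\tO(T^{2/3})$ bounds in the two feedback models for a contextual problem with
latent values. They assume Slater's condition and a Lipschitz CDF, and we assume
neither. No result from these papers is used below.

\section{Preliminaries}

We use the model of~\cite{DLTZ}, with the target ROI ratio normalized to $1$ as it
is there. Round $t\in[T]$ has a value $v_t\sim H$ and a highest competing bid
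$d_t\sim F$. These variables lie in $[0,1]$ and are all independent. The CDFs $H$
and $F$ are arbitrary and unknown. The bidder sees $v_t$ and bids $b_t\in[0,1]$. If
$b_t\ge d_t$, she receives $v_t$ and pays $b_t$. Her expected reward is therefore
$v_tF(b_t)$, and her expected \emph{slack} (reward minus payment) is
$(v_t-b_t)F(b_t)$.

\paragraph{Benchmark and regret definitions.}
For a fixed value sequence $V=(v_t)_{t\in[T]}$, let
\[
\OPT(V)=\sup\Big\{\E\sum_t v_tF(\beta_t)\ :\ \E\sum_t(v_t-\beta_t)F(\beta_t)\ge0\Big\},
\]
where $\beta$ ranges over all random vectors in $[0,1]^T$. Put
$\mu=\E[\OPT(V)]/T\in[0,1]$. The expected regret and ROI violation of an algorithm
are
\[
\Reg=\sum_t\big(\mu-\E[v_tF(b_t)]\big),\qquad
\Delta=\sum_t\E[(b_t-v_t)F(b_t)].
\]
We write $\Reg(I)$ and $\Delta(I)$ for the same sums over a set $I$ of rounds, with
the same $\mu$. Each round contributes at most $1$ to either sum.

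\paragraph{The feedback models.}
With \emph{full feedback}, $d_t$ is revealed after round $t$. With \emph{bandit
feedback}, only the indicator of $b_t\ge d_t$ is revealed.

\paragraph{Concentration.}
Our only outside tool is the Dvoretzky--Kiefer--Wolfowitz inequality~\cite{Mas},
which~\cite{DLTZ} also uses. If $\widehat F_N$ is the empirical CDF of $N$
independent samples from any CDF $F$, then for all $\eps>0$,
\begin{equation}\label{eq:dkw}
\Pr\big[\textstyle\sup_b|\widehat F_N(b)-F(b)|>\eps\big]\le2e^{-2N\eps^2}.
\end{equation}
For Bernoulli samples this is Hoeffding's inequality. Logarithms are natural, and
we assume that $T$ exceeds a suitable constant. Implied constants never depend on
$F$ or $H$.

\section{Optimistic Autobidding Strategy}

Every algorithm in this paper calls the following routine.

\begin{algo}\label{alg:main}
The input is a step size $\eta\in(0,1/2]$ and a fixed block $I$ of $n$ consecutive
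rounds, which we number $1,\dots,n$ in this section. Set $\lambda_1=1$. In round $t$:
\begin{enumerate}
\item Before seeing $v_t$, form an estimate $U_t:[0,1]\to[0,1]$ of $F$ from past
observations.
\item Observe $v_t$ and choose
\[
a_t\in\operatorname*{argmax}_{b\in[0,1]}\ \big(v_t+\lambda_t(v_t-b)\big)\,U_t(b),
\]
breaking ties in any way, possibly at random.
\item Submit a bid $b_t$. (In Section~\ref{sec:full}, $b_t=a_t$. In
Section~\ref{sec:bandit}, $b_t$ is $a_t$ moved up to a grid point.)
\item Let $r_t=v_tU_t(a_t)$ and $g_t=(v_t-a_t)U_t(a_t)$, both averaged over this
round's tie-breaking if it is random. Set $\lambda_{t+1}=\lambda_te^{-\eta g_t}$.
\end{enumerate}
\end{algo}

Our estimates are right-continuous step functions with finitely many steps, so the
maximum is attained at the left endpoint of a step. This maximum equals
$r_t+\lambda_tg_t$, and it is nonnegative because $b=0$ is allowed.

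\subsection{Bounding Regret and Violation by the Estimation Error}

Write $U\ge F$ if $U(b)\ge F(b)$ for all $b\in[0,1]$, and define
\[
\Err=\sum_{t=1}^n\Big(\Pr[U_t\not\ge F]+\E|U_t(a_t)-F(b_t)|+\E|a_t-b_t|\Big).
\]

\begin{proposition}\label{prop:main}
For all $F$ and $H$, Algorithm~\ref{alg:main} satisfies
\[
\Reg(I)\le\frac2\eta+4\eta n+\Err,\qquad
\Delta(I)\le\frac{\log(1+2\eta n)}{\eta}+\Err.
\]
\end{proposition}

\begin{proof}
\textbf{Step 1 -- Compare each round with the benchmark.}
For $\lambda\ge0$, let
\[
D_U(\lambda)=\E_{v\sim H}\Big[\sup_{b\in[0,1]}\big(v+\lambda(v-b)\big)U(b)\Big].
\]
Adding $\lambda$ times the constraint to the objective gives
$\OPT(V)\le\sum_{t\in[T]}\sup_b(v_t+\lambda(v_t-b))F(b)$. Hence
$\mu\le D_F(\lambda)$ for every $\lambda\ge0$.

The supremum defining $D_U$ is nonnegative (take $b=0$), so it does not change if
$v+\lambda(v-b)$ is replaced by its positive part. Thus $D_U\ge0$ always, and
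$D_U\ge D_F\ge\mu$ whenever $U\ge F$. Since $v_t$ is independent of
$(U_t,\lambda_t)$ and $\mu\le1$,
\begin{equation}\label{eq:round}
\E[r_t+\lambda_tg_t]=\E[D_{U_t}(\lambda_t)]\ge\mu-\Pr[U_t\not\ge F].
\end{equation}

\textbf{Step 2 -- Telescope the multiplier.}
We have $|g_t|\le1$ and $\lambda_tg_t\ge-r_t\ge-1$, so
$\lambda_tg_t^2\le|\lambda_tg_t|\le\lambda_tg_t+2$. As $e^x\le1+x+x^2$ for
$|x|\le1$,
\[
\lambda_{t+1}-\lambda_t\le-\eta\lambda_tg_t+\eta^2(\lambda_tg_t+2).
\]
Summing over $t$ and writing $S=\sum_{t=1}^n\lambda_tg_t$, we get
\begin{equation}\label{eq:drift}
\lambda_{n+1}+\eta(1-\eta)S\le1+2\eta^2n.
\end{equation}
Using $\lambda_{n+1}>0$ and $\eta\le1/2$ in~\eqref{eq:drift} gives
$S\le2/\eta+4\eta n$. Using $S\ge-n$ instead gives
$\exp(-\eta\sum_tg_t)=\lambda_{n+1}\le1+2\eta n$. Together with~\eqref{eq:round},
these two bounds yield
\begin{equation}\label{eq:est}
\sum_t(\mu-\E r_t)\le\frac2\eta+4\eta n+\sum_t\Pr[U_t\not\ge F],
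\qquad
-\sum_tg_t\le\frac{\log(1+2\eta n)}\eta.
\end{equation}

\textbf{Step 3 -- Return to the true distribution.}
The reward $v_tF(b_t)$ and the slack $(v_t-b_t)F(b_t)$ differ from $v_tU_t(a_t)$
and $(v_t-a_t)U_t(a_t)$, respectively, by at most $|U_t(a_t)-F(b_t)|+|a_t-b_t|$.
Take expectations, sum over $t$, and apply~\eqref{eq:est}.
\end{proof}

\subsection{The Subroutine of Deng et al.\ as a Tie-Breaking Rule}\label{sec:same}

This subsection only checks that the proposition covers the original algorithms.
Given an estimated CDF $U$, Algorithm~1 of~\cite{DLTZ} forms the upper concave
envelope of the payment--allocation pairs $(bU(b),U(b))$. It picks a point $(x,y)$
of the envelope that maximizes $\ell(x,y)=(1+\lambda_t)v_ty-\lambda_tx$.\footnote{There
the objective is divided by $\lambda_t$, and the point $(x,y)$ is labeled by the
fictitious bid $x/y$, with $F_{\mathrm{conv}}(x/y)=y$. This is only a change of
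parameter. The estimates in question have $U(0)>0$ and $U(1)=1$, so their piecewise
linear concave envelope $G$ has $G(0)>0$ and $G(1)=1$. Hence $x\mapsto x/G(x)$ is an
increasing bijection of $[0,1]$.}
It then draws its bid from a lottery whose mean pair is $(x,y)$, and makes the
exponential update with $g_t=v_ty-x$.

Now $\ell(bU(b),U(b))$ is exactly the objective in our Algorithm~\ref{alg:main}.
Every pair lies on or below the envelope, so no bid scores more than $\ell(x,y)$.
By linearity, the lottery scores $\ell(x,y)$ on average. It is therefore supported
on maximizers, and their subroutine is our Algorithm~\ref{alg:main} with $U_t=U$
and a particular tie-breaking rule.

\section{No-Regret Autobidding with Full Feedback}\label{sec:full}

\paragraph{Algorithm descriptions.}
Let $\widehat F_N$ be the empirical CDF of $d_1,\dots,d_N$, and let
$\bar F_N=\min\{1,\widehat F_N+\eps_N\}$. Both algorithms below may bid anything in
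the first three rounds, and afterwards they submit $b_t=a_t$.
\begin{itemize}
\item[(a)] \emph{The staged algorithm} \cite[Algorithm~2]{DLTZ} takes
$\eps_N=(\log N)/\sqrt N$. For $n=4,8,16,\dots$ with $n\le T$, it runs
Algorithm~\ref{alg:main} afresh on rounds $n,\dots,\min\{2n-1,T\}$, with
$\eta=1/\sqrt n$, $U_t=\bar F_{n-1}$, and the tie-breaking of
Section~\ref{sec:same}.
\item[(b)] \emph{The single-run algorithm} takes $\eps_N=\sqrt{(\log N)/N}$. It runs
Algorithm~\ref{alg:main} once on rounds $4,\dots,T$, with $\eta=\sqrt{(\log T)/T}$
and $U_t=\bar F_{t-1}$, and always takes the smallest maximizer.
\end{itemize}

\paragraph{Algorithm performance.}
Part (a) of the next theorem is Theorem~4.1 of~\cite{DLTZ}.

\begin{theorem}\label{thm:full}
For all $F$ and $H$, both $\Reg$ and $\Delta$ are at most
\textup{(a)} $O(\sqrt T\log T)$ for the staged algorithm, and
\textup{(b)} $O(\sqrt{T\log T})$ for the single-run algorithm.
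\end{theorem}

\begin{proof}
The first three rounds cost at most $3$. For $N\ge3$, both algorithms have
$\eps_N\ge\sqrt{(\log N)/N}$. By~\eqref{eq:dkw}, $F\le\bar F_N\le F+2\eps_N$ except
with probability at most $2/N^2$. So a round that uses $\bar F_N$ contributes at
most $2\eps_N+4/N^2\le3\eps_N$ to $\Err$.

(a) The stage that starts at round $n$ has at most $n$ rounds, so its $\Err$ is at
most $3n\eps_{n-1}$. By Proposition~\ref{prop:main}, its regret and violation are at
most $O(\sqrt n\log n)$. Summing over the powers of two $n\le T$ gives
$O(\sqrt T\log T)$.

(b) Here $\Err\le3\sum_{N=3}^{T-1}\eps_N\le6\sqrt{T\log T}$. The other terms in
Proposition~\ref{prop:main} are also $O(\sqrt{T\log T})$.
\end{proof}

\section{No-Regret Autobidding with Bandit Feedback}\label{sec:bandit}

With bandit feedback we estimate $F$ only on the grid $c_k=k/K$, $0\le k\le K$.
Since $F$ is nondecreasing, an upper bound on $F(c_k)$ is valid on the whole cell to
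the left of $c_k$. Bidding $c_k$ in place of a point of that cell costs at most
$1/K$ more.

\paragraph{Algorithm descriptions.}
\begin{itemize}
\item[(a)] \emph{The explore-then-exploit algorithm} \cite[Algorithm~3]{DLTZ} takes
$K=\Theta(T^{1/4})$, $M=\Theta(\sqrt T)$ and a confidence radius $\eps$, which we set
to $\sqrt{(\log T)/M}$. It first bids each of $c_0,\dots,c_{K-1}$ for $M$ rounds. Let
$p_k$ be the fraction of wins at $c_k$. Put
$\bar F=\min\{1,\max_{j\le k}p_j+\eps\}$ on $[c_k,c_{k+1})$ and $\bar F(1)=1$, and
write $a^+=\min\{1,a+1/K\}$. On the remaining $n=T-KM$ rounds it runs
Algorithm~\ref{alg:main} with $\eta=1/\sqrt n$, $U_t(a)=\bar F(a^+)$, $b_t=a_t^+$, and
the tie-breaking of Section~\ref{sec:same}.

\item[(b)] \emph{The upper-confidence algorithm} takes
$K=\lceil(T/\log T)^{1/3}\rceil$. For $k\in[K]$, cell $k$ is $[c_{k-1},c_k)$, and cell
$K$ also contains $1$. Let $N_{t,k}$ be the number of rounds before $t$ with bid
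$c_k$, and let $p_{t,k}$ be the fraction of them that were won. On cell $k$, set
\[
U_t=\min\Big\{1,\ p_{t,k}+\sqrt{2(\log T)/N_{t,k}}\Big\},
\]
or $U_t=1$ if $N_{t,k}=0$. Run Algorithm~\ref{alg:main} on all $T$ rounds with
$\eta=1/\sqrt T$, and submit $b_t=c_k$ when $a_t$ lies in cell $k$.
\end{itemize}

\paragraph{Algorithm performance.}
Part (a) of the next theorem is Theorem~5.1 of~\cite{DLTZ}.

\begin{theorem}\label{thm:bandit}
For all $F$ and $H$, both $\Reg$ and $\Delta$ are at most
\textup{(a)} $O(T^{3/4}\sqrt{\log T})$ for the explore-then-exploit algorithm, and
\textup{(b)} $O(T^{2/3}(\log T)^{1/3})$ for the upper-confidence algorithm.
\end{theorem}

\begin{proof}
In both cases $|a_t-b_t|\le1/K$, and the bounds of Proposition~\ref{prop:main} are
$O(\sqrt T\log T)+\Err$. Exploration in (a) costs at most $KM=O(T^{3/4})$. It remains
to bound $\Err$.

(a) By Hoeffding's inequality, $|p_k-F(c_k)|\le\eps$ for all $k$, except with
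probability at most $2K/T^2$. Suppose this holds. As $F$ is nondecreasing,
$F\le\bar F\le F+2\eps$ on the grid. Every interval $[a,a^+]$ contains a grid point
$c$, so $U_t(a)\ge\bar F(c)\ge F(c)\ge F(a)$. Also $U_t$ is positive and constant on
each $[c_k,c_{k+1})$, so the objective of Algorithm~\ref{alg:main} strictly decreases
there. Hence $a_t$ and $b_t$ are grid points, and
$|U_t(a_t)-F(b_t)|=|\bar F(b_t)-F(b_t)|\le2\eps$. Including the exceptional event,
\[
\Err\le T/K+2\eps T+4K/T=O(T^{3/4}\sqrt{\log T}).
\]

(b) Since $d_t$ is independent of the past and of $(v_t,a_t,b_t)$, we may generate
the feedback in advance. For each $k$, draw a list of $T$ independent Bernoulli
variables with mean $F(c_k)$, and reveal its next entry whenever $c_k$ is bid. Apply
Hoeffding's inequality to each of the $KT\le T^2$ prefixes of these lists. Except
with probability at most $2/T^2$, every prefix has its average within
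$\sqrt{2(\log T)/j}$ of its mean, where $j$ is its length. Suppose this holds. Then
for every $t$ and every $a$ in cell $k$,
\[
F(a)\le F(c_k)\le U_t(a)\le F(c_k)+2\sqrt{2(\log T)/N_{t,k}},
\]
where the last bound is infinite if $N_{t,k}=0$. In particular $U_t\ge F$. Let $n_k$
be the total number of bids at $c_k$. We charge $1$ for the first of them, and use
$\sum_{j\le m}j^{-1/2}\le2\sqrt m$ and the Cauchy--Schwarz inequality to get
\[
\sum_t|U_t(a_t)-F(b_t)|\le\sum_{k=1}^K\Big(1+4\sqrt{2n_k\log T}\Big)
\le K+4\sqrt{2KT\log T}.
\]
Including the exceptional event,
\[
\Err\le T/K+K+4\sqrt{2KT\log T}+4/T=O\big(T^{2/3}(\log T)^{1/3}\big).\qedhere
\]
\end{proof}

\end{document}
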